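\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\coul}{^{\mathrm{C}}}
\newcommand{\harm}{^{\mathrm{H}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Inverse localization via Taylor series]{Inverse localization on hyperbolic spaces\\ via Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso, Garc\'ia-Ruiz and Peralta-Salas showed that every even or odd solution of $\De v+v=0$ on $\RR^d$ is a local limit of rescaled eigenfunctions of the harmonic oscillator on hyperbolic spaces of small curvature. We give a short proof of this theorem that involves no spherical harmonics and no special functions. If the homogeneous Taylor terms of $v$ are multiplied by explicit numbers in $[0,1]$, the series becomes a polynomial, and the product of this polynomial with the ground state is an exact eigenfunction. At the $N$-th energy level the error is $O(1/N)$, uniformly over all curvatures for which that level exists. The same device proves the companion theorem for the Coulomb operator.
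\end{abstract}

\maketitle

\section{Introduction}

Let $\psi$ be an eigenfunction of a Schr\"odinger operator $-\De_M+V$ on a Riemannian manifold of dimension $d\geq2$, with a large eigenvalue $\la$. At the scale $\la^{-1/2}$ the curvature and the potential are barely visible, so $\psi$ looks like a solution of the Euclidean Helmholtz equation
\begin{equation}\label{Helm}
\De v+v=0\,.
\end{equation}
The problem of \emph{inverse localization} goes in the opposite direction: given a solution $v$, one looks for an eigenfunction that resembles $v$ at this scale.

The answer is known to be positive only in rather special situations. Enciso, Hartley and Peralta-Salas treated the Euclidean harmonic oscillator~\cite{EHP1} and a zero energy version for the hydrogen atom~\cite{EHP2}, in connection with Berry's questions on knotted nodal sets~\cite{Berry}. Round spheres, flat tori and integrable billiards are studied in~\cite{EPT,Tori,Billiards}, and Charron~\cite{Charron} has recently obtained quantitative results on the three-dimensional torus.

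Here we consider the harmonic oscillator and Coulomb operators on the hyperbolic space $\HH^d(\ka)$ of curvature $-\ka^2$,
\[
H_\ka\harm:=-\De_\ka+\al\,\frac{\tanh^2(\ka\rho)}{\ka^2}\,,\qquad
H_\ka\coul:=-\De_\ka-\al\ka\coth(\ka\rho)\,.
\]
The constant $\al>0$ is fixed, $\De_\ka$ is the Laplace--Beltrami operator, and $\rho$ is the distance to a point $p_0$, whose exponential map we denote by $\exp_{p_0}^\ka$. Eigenfunctions are always nonzero and square integrable. Each of these operators has only finitely many energy levels, so $\ka$ must be allowed to depend on the accuracy that is required. Let $\be=\be(\ka)$ be the positive root of
\[
\be(\be+\ka^2)=\al\,.
\]
The first assertion below is the main theorem of Enciso, Garc\'ia-Ruiz and Peralta-Salas~\cite[Theorem 1.1]{EGP}. The second is a quantitative form that comes out of our proof.

\begin{theorem}\label{T1}
Suppose that $v$ solves~\eqref{Helm} on $\RR^d$, $d\geq2$, and is either even or odd. Fix a ball $B\subset\RR^d$ and an integer $k\geq0$. Then for each $\ep>0$ one can find $\ka>0$ and an eigenfunction $\psi$ of $H_\ka\harm$, with eigenvalue $\la>0$, for which
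\[
\big\|\psi\circ\exp_{p_0}^\ka(\la^{-1/2}\,\cdot)-v\big\|_{C^k(B)}<\ep\,.
\]
More precisely, let $v\not\equiv0$. For every large enough integer $N$ with the parity of~$v$, and every $\ka>0$ such that
\begin{equation}\label{adm}
\ka^2(2N+d-1)<2\be\,,
\end{equation}
there is an eigenfunction with $\la>\be N$ for which the above norm is at most $C/N$. The constant $C$ depends only on $v$, $B$ and $k$.
\end{theorem}

Since $\be\to\sqrt\al$ as $\ka\to0$, for each $N$ the inequality~\eqref{adm} holds when $\ka$ is small. It is exactly the condition for the $N$-th level to exist (see~\cite[Section 2]{EGP}). Taking the largest $N$ allowed, we see that every small $\ka$ works, with an error $O(\ka^2)$. The corresponding statement for $H_\ka\coul$ is Theorem~\ref{T2}. The global approximation theorems in~\cite{EGP} are a separate matter and are not discussed here.

The only earlier proof of Theorem~\ref{T1} that we know of is the original one, which builds on~\cite{EHP1}. It expands $v$ in spherical harmonics and Bessel functions and truncates the series. Each mode is then matched with an eigenfunction written in terms of Jacobi polynomials, by means of the limit from Jacobi to Laguerre polynomials, Hilb's asymptotic formula and Stirling's formula.

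We use none of these ingredients, nor any prior knowledge of the spectrum. Write the Taylor series of $v$ as $\sum v_j$, with $v_j$ homogeneous of degree~$j$, so that~\eqref{Helm} becomes $\De v_{j+2}=-v_j$. Once the ground state is factored out, $H_\ka\harm$ is the sum of $-\De$ and an operator that acts as a scalar on each degree. Therefore $\sum a_jv_j$ gives an eigenfunction as soon as the numbers $a_j$ satisfy a two-term recursion, which does not depend on $v$. These numbers vanish for $j>N$ and tend to~$1$ for fixed $j$ as $N\to\infty$, and this proves the theorem.

Both halves of this argument have classical roots. Dividing by the ground state to obtain an operator that is triangular on polynomials is a standard technique for exactly solvable models; see e.g.~\cite{RT}. The operators at hand are solved by separation of variables in~\cite{CRS,Quesne}, and the coordinates and weights of Section~\ref{S2} can be read off from the known eigenfunctions. The numbers $a_j$ are a variant of the multipliers $\prod_{i<j}(1-i/n)$ that define the Jensen polynomials of an entire function~\cite{Jensen}, \cite[Section 4]{Kats}, and a termwise limit in a power series is the usual way to prove the Mehler--Heine formula~\cite[Section 8.1]{Szego}. Our contribution is the observation that a single sequence of multipliers, applied to the Taylor series in $d$ variables, turns every even or odd solution of~\eqref{Helm} into an exact eigenfunction.

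\section{The two operators in adapted coordinates}\label{S2}

In geodesic polar coordinates $(\rho,\om)\in(0,\infty)\times\Sph^{d-1}$ about $p_0$,
\begin{equation}\label{polar}
\De_\ka=\pd_\rho^2+(d-1)\ka\coth(\ka\rho)\,\pd_\rho+\frac{\ka^2}{\sinh^2(\ka\rho)}\,\De_{\Sph^{d-1}}\,,
\end{equation}
and the density of the volume with respect to $d\rho\,d\om$ is $O(e^{(d-1)\ka\rho})$. For each operator we shall choose a coordinate $x\in\RR^d$ pointing in the direction $\om$. We write $\De$ for the Euclidean Laplacian in $x$ and $E:=x\cdot\nabla$ for the Euler operator, which multiplies a homogeneous function by its degree.

For the oscillator we take the smooth global coordinate $x:=r\om$, where $r:=\sinh(\ka\rho)/\ka$, and we put
\[
g:=\cosh(\ka\rho)^{-\be/\ka^2}\,,\qquad \mu(z):=\be(2z+d)-\ka^2z(z+d-1)\,.
\]

\begin{lemma}\label{L1}
For every smooth function $P(x)$,
\[
H_\ka\harm(gP)=g\,\big[-\De+\mu(E)\big]P\,.
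\]
\end{lemma}

\begin{proof}
Substituting $\pd_\rho=\cosh(\ka\rho)\,\pd_r$ in~\eqref{polar} gives
\[
\De_\ka=\De+\ka^2(r^2\pd_r^2+d\,r\pd_r)=\De+\ka^2E(E+d-1)\,.
\]
The function $h:=\pd_\rho g/g=-(\be/\ka)\tanh(\ka\rho)$ satisfies $h\,\pd_\rho=-\be E$ and
\[
\frac{\De_\ka g}{g}=\pd_\rho h+h^2+(d-1)\ka\coth(\ka\rho)\,h=-\be d+\al\,\frac{\tanh^2(\ka\rho)}{\ka^2}\,.
\]
That is, $H_\ka\harm g=\be d\,g$. By the product rule, $H_\ka\harm(gP)=g\,(-\De_\ka+2\be E+\be d)P$, as claimed.
\end{proof}

The next lemma is needed only in Section~\ref{S4}. For the Coulomb operator we take instead $x:=s\om$, where $s:=(e^{2\ka\rho}-1)/(2\ka)$. Given a real number $b$, we put
\begin{equation}\label{nu}
\nu(z):=(2z+d-1)(b-\ka z)\,,\qquad \la_b:=\ka\big(\al-(d-1)b\big)-b^2\,.
\end{equation}

\begin{lemma}\label{L2}
If $P(x)$ is smooth for $x\neq0$, then away from $p_0$
\[
(H_\ka\coul-\la_b)(e^{-b\rho}P)=\frac{e^{(2\ka-b)\rho}}{s}\,\big[-s\De+\nu(E)-\al\big]P\,.
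\]
\end{lemma}

\begin{proof}
With $q:=e^{2\ka\rho}=1+2\ka s$, one has
\[
\pd_\rho=q\,\pd_s=\frac qs\,E\,,\qquad \ka\coth(\ka\rho)=\frac1s+\ka=\frac qs-\ka\,,\qquad \frac{\ka^2}{\sinh^2(\ka\rho)}=\frac q{s^2}\,.
\]
Hence~\eqref{polar} becomes
\[
\De_\ka=q\,\big[\De+2\ka s\,\pd_s^2+(d+1)\ka\,\pd_s\big]=\frac qs\,\big[s\De+\ka E(2E+d-1)\big]\,,
\]
and
\begin{align*}
e^{b\rho}(\la_b-H_\ka\coul)(e^{-b\rho}P)&=\Big[\De_\ka-2b\,\pd_\rho+b^2+\la_b+\big(\al-(d-1)b\big)\Big(\frac qs-\ka\Big)\Big]P\\
&=\frac qs\,\big[s\De+\ka E(2E+d-1)-2bE+\al-(d-1)b\big]P\,.
\end{align*}
The last bracket equals $s\De+\al-\nu(E)$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

The only analytic fact we need is that $v$ is entire. Indeed, $u(y,\tau):=e^\tau v(y)$ is harmonic on $\RR^{d+1}$, hence real analytic. The interior estimate
\[
|\pd^\gamma u(0)|\leq\big((d+1)|\gamma|/L\big)^{|\gamma|}\sup_{B_L}|u|\,,
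\]
which holds on the centered ball $B_L$ of any radius $L$ \cite[Theorem 2.10]{GT}, shows that its Taylor series converges on all of $\CC^{d+1}$.

Let $J$ be the set of nonnegative integers with the parity of $v$. Then $v=\sum_{j\in J}v_j$, where $v_j$ is a homogeneous polynomial of degree $j$, and by Cauchy's estimates $\|v_j\|_{C^k(B')}$ decays faster than any geometric sequence on each ball $B'$. Comparing degrees in~\eqref{Helm}, we get
\begin{equation}\label{rec}
\De v_{j+2}=-v_j\,.
\end{equation}

\subsection*{The eigenfunction}
Let $N\in J$, $N\geq1$, and let $\ka$ satisfy~\eqref{adm}. Set $\la:=\mu(N)$. Since~\eqref{adm} implies $\ka^2N<\be$, we have
\begin{equation}\label{lam}
\la>\be(2N+d)-\be(N+d-1)>\be N>\ka^2N^2\,.
\end{equation}
Define
\[
a_j:=\prod_{i\in J,\ i<j}\Big(1-\frac{\mu(i)}\la\Big)\,,\qquad P:=\sum_{j\in J}a_jv_j\,,\qquad \psi:=g\,P(\la^{1/2}x)\,,
\]
where an empty product is~$1$. The factor with $i=N$ is zero, so $P$ is a polynomial of degree at most $N$. By~\eqref{rec},
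\[
\big[-\la\De+\mu(E)-\la\big]P=\sum_{j\in J}\big[\la a_{j+2}-(\la-\mu(j))\,a_j\big]v_j=0\,.
\]
As $E$ commutes with dilations, Lemma~\ref{L1} gives $H_\ka\harm\psi=\la\psi$. Moreover, $\psi=O(e^{(\ka N-\be/\ka)\rho})$, so $\psi$ is square integrable by~\eqref{adm}.

\subsection*{The error}
Condition~\eqref{adm} says that $\mu'>0$ on $[0,N]$, and $\mu(0)>0$. Together with~\eqref{lam}, this gives
\[
0<\frac{\mu(i)}\la\leq\min\Big\{1,\frac{2i+d}N\Big\}\qquad\text{for }0\leq i\leq N\,.
\]
Since $1-\prod(1-c_i)\leq\sum c_i$ for numbers $c_i\in[0,1]$, it follows that
\begin{equation}\label{mult}
0\leq1-a_j\leq\frac{j(j+d)}N
\end{equation}
for $j\leq N$. For $j>N$ this is obvious, because $a_j=0$. Thus, on any ball $B'$,
\begin{equation}\label{Pv}
\|P-v\|_{C^k(B')}\leq\frac1N\sum_{j\in J}j(j+d)\,\|v_j\|_{C^k(B')}=\frac{C'}N\,.
\end{equation}

It remains to return to normal coordinates. With $t:=\ka\la^{-1/2}$,
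\[
\psi\circ\exp_{p_0}^\ka(\la^{-1/2}y)=e^{-(\be/\la)\,\ell_t(y)}\,P(\Phi_t(y))\,,
\]
where
\[
\ell_t(y):=\frac{\log\cosh(t|y|)}{t^2}\,,\qquad \Phi_t(y):=\frac{\sinh(t|y|)}{t|y|}\,y\,.
\]
Both are smooth functions of $(t,y)\in\RR\times\RR^d$, because $z^{-2}\log\cosh z$ and $z^{-1}\sinh z$ are even and real analytic, and $\Phi_0$ is the identity. By~\eqref{lam}, both $t$ and $\be/\la$ are less than $1/N$. Hence the exponential factor is $1+O(1/N)$ in $C^k(B)$. Applying~\eqref{Pv} on a ball $B'$ that contains $\Phi_t(B)$ for all $t\in[0,1]$, we also find that
\[
P\circ\Phi_t-v=(P-v)\circ\Phi_t+(v\circ\Phi_t-v)=O(1/N)\qquad\text{in }C^k(B)\,.
\]
The implied constants depend only on $v$, $B$ and $k$, so this is the bound in the theorem.

If $v\not\equiv0$, then $v$ does not vanish identically on $B$, so $\psi\not\equiv0$ for large $N$. The first assertion follows by choosing $N$ large and then $\ka$ so small that~\eqref{adm} holds. If $v\equiv0$, take $\ka$ small and let $\psi$ be a small multiple of $g$. \qed

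\begin{remark}
The levels listed in~\cite[Section 2]{EGP} are $\mu(N)-\ka^2(d-1)^2/4$, that is, they are measured from the bottom of the spectrum of $-\De_\ka$. By~\eqref{lam}, this shift multiplies $\la$ by $1+O(N^{-2})$, so the theorem holds with either convention.
\end{remark}

\section{The Coulomb operator}\label{S4}

For $H_\ka\coul$ there is no rescaling and no parity condition, and the role of~\eqref{Helm} is played by the zero energy equation
\begin{equation}\label{zero}
\De v+\frac\al{|y|}\,v=0\,,\qquad y\in\RR^d\,.
\end{equation}
As in~\cite{EGP}, solutions are understood to be regular at the origin. All we use is that $v$ is bounded near $0$ and is a smooth solution elsewhere. The operator $H_\ka\coul$ is defined, as usual, through its quadratic form on the Sobolev space $H^1$. The following result is~\cite[Theorem 4.1]{EGP}.

\begin{theorem}\label{T2}
Suppose that $v$ solves~\eqref{zero}, with $d\geq2$. Fix an integer $k\geq0$ and a ball $B\subset\RR^d$ with $0\notin\overline B$. Then for each $\ep>0$ one can find $\ka>0$ and an eigenfunction $\psi$ of $H_\ka\coul$ for which
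\[
\|\psi\circ\exp_{p_0}^\ka-v\|_{C^k(B)}<\ep\,.
\]
\end{theorem}

\begin{proof}
Since $v$ need not be smooth at the origin, we first find a substitute for its Taylor series. The expansion of $v$ in spherical harmonics converges in $C^k(B)$, and its terms are again solutions bounded near $0$. We may therefore assume that $v$ is a finite sum of solutions $f(|y|)Y(y/|y|)$, with $Y$ a spherical harmonic. If $Y$ has degree $l$, then
\[
r^2f''+(d-1)rf'+\big(\al r-l(l+d-2)\big)f=0\,.
\]
The only finite singular point of this equation is $r=0$, which is regular with exponents $l$ and $2-d-l$. Its solutions that are bounded near $0$ are thus of the form $r^l$ times an entire function. Adding a small radial solution if necessary, we may also assume that $v\not\equiv0$ on $B$.

Collecting powers of $|y|$, we obtain $v=\sum_{j\geq0}v_j$, where $v_j$ is homogeneous of degree $j$ and smooth away from the origin, and $v_0$ is constant. On compact subsets of $\RR^d\setminus\{0\}$ the $C^k$ norms of the $v_j$ decay faster than any geometric sequence, and~\eqref{zero} gives
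\begin{equation}\label{recC}
|y|\,\De v_{j+1}=-\al v_j\,.
\end{equation}

Let $N\geq1$, take any $\ka>0$ with $\ka(2N+d-1)^2<2\al$, and put
\[
b:=\ka N+\frac\al{2N+d-1}
\]
in~\eqref{nu}. Then $\nu(N)=\al$, and the restriction on $\ka$ yields
\begin{equation}\label{admC}
\ka(4N+d-1)<2b\,,\qquad b<\al/N\,.
\end{equation}
With $x=s\om$ as in Lemma~\ref{L2}, define
\[
a_j:=\prod_{0\leq i<j}\Big(1-\frac{\nu(i)}\al\Big)\,,\qquad P:=\sum_{j\geq0}a_jv_j\,,\qquad\psi:=e^{-b\rho}P(x)\,.
\]
Again $a_j=0$ for $j>N$, and by~\eqref{recC}
\[
\big[-|x|\De+\nu(E)-\al\big]P=\sum_{j\geq0}\big[\al a_{j+1}-(\al-\nu(j))\,a_j\big]v_j=0\,.
\]
By Lemma~\ref{L2}, $H_\ka\coul\psi=\la_b\psi$ away from $p_0$. Since $v_0$ is constant, $\psi$ is locally Lipschitz, and $|\psi|+|\nabla\psi|=O(e^{(2\ka N-b)\rho})$. Hence $\psi\in H^1$ by~\eqref{admC}. The equation holds weakly across $p_0$ as well: the potential is locally integrable and $\nabla\psi$ is locally bounded, so cutting off a test function in a ball of radius $\delta$ about $p_0$ produces an error $O(\delta^{d-1})$. Thus $\psi$ is an eigenfunction, provided that it is nonzero.

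The first inequality in~\eqref{admC} says that $\nu'>0$ on $[0,N]$, and $\nu(0)>0$. Using also the second one, we get $0<\nu(i)/\al\leq\min\{1,(2i+d)/N\}$ for $0\leq i\leq N$. So~\eqref{mult} holds, and $P\to v$ in $C^k$ on compact subsets of $\RR^d\setminus\{0\}$ as $N\to\infty$. Since $b$ and $\ka$ tend to $0$ in this limit,
\[
\psi\circ\exp_{p_0}^\ka(y)=e^{-b|y|}\,P\Big(\frac{e^{2\ka|y|}-1}{2\ka|y|}\,y\Big)
\]
converges to $v$ in $C^k(B)$. In particular $\psi\not\equiv0$ for large $N$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berry}
M.~Berry, Knotted zeros in the quantum states of hydrogen, Found. Phys. 31 (2001) 659--667.

\bibitem{CRS}
J.F.~Cari\~nena, M.F.~Ra\~nada, M.~Santander, The quantum harmonic oscillator on the sphere and the hyperbolic plane, arXiv:0709.0399.

\bibitem{Charron}
P.~Charron, Extension properties of solutions to the Helmholtz equation in $\RR^3$ and approximation by rescaled toral eigenfunctions, arXiv:2612.11219.

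\bibitem{EGP}
A.~Enciso, A.~Garc\'ia-Ruiz, D.~Peralta-Salas, Inverse localization and global approximation for some Schr\"odinger operators on hyperbolic spaces, arXiv:2202.02116.

\bibitem{Tori}
A.~Enciso, A.~Garc\'ia-Ruiz, D.~Peralta-Salas, Localization properties of high-energy eigenfunctions on flat tori, Int. Math. Res. Not. 2023, no.~24, 20988--21014.

\bibitem{Billiards}
A.~Enciso, A.~Garc\'ia-Ruiz, D.~Peralta-Salas, Local limits of high energy eigenfunctions on integrable billiards, arXiv:2502.01291.

\bibitem{EHP1}
A.~Enciso, D.~Hartley, D.~Peralta-Salas, A problem of Berry and knotted zeros in the eigenfunctions of the harmonic oscillator, J. Eur. Math. Soc. 20 (2018) 301--314.

\bibitem{EHP2}
A.~Enciso, D.~Hartley, D.~Peralta-Salas, Dislocations of arbitrary topology in Coulomb eigenfunctions, Rev. Mat. Iberoam. 34 (2018) 1361--1371.

\bibitem{EPT}
A.~Enciso, D.~Peralta-Salas, F.~Torres de Lizaur, High-energy eigenfunctions of the Laplacian on the torus and the sphere with nodal sets of complicated topology, arXiv:1810.09277.

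\bibitem{GT}
D.~Gilbarg, N.S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Jensen}
J.L.W.V.~Jensen, Recherches sur la th\'eorie des \'equations, Acta Math. 36 (1913) 181--195.

\bibitem{Kats}
V.~Katsnelson, On H.~Weyl and J.~Steiner polynomials, arXiv:0803.2346.

\bibitem{Quesne}
C.~Quesne, Quantum oscillator and Kepler--Coulomb problems in curved spaces: deformed shape invariance, point canonical transformations, and rational extensions, arXiv:1604.04136.

\bibitem{RT}
W.~R\"uhl, A.~Turbiner, Exact solvability of the Calogero and Sutherland models, Mod. Phys. Lett. A 10 (1995) 2213--2222.

\bibitem{Szego}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

\end{thebibliography}

\end{document}
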